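\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Ricci curvature and mass gaps]{Ricci curvature and the mass gap of manifolds with convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the fundamental gap of a compact $n$-manifold with convex boundary from below using only the diameter $D$, the inradius $r$, and a pointwise or integral lower bound on the Ricci curvature. No rolling ball condition, sectional curvature bound, or volume bound is assumed. The estimate is $\lambda_2-\lambda_1\geq r^{-2}\exp(-C(D/r)^\beta)$ for every $\beta>\frac{1+\sqrt{n-1}}{2}$. For $n\geq3$ this threshold is optimal, even when the Ricci curvature is nonnegative and the boundary is totally geodesic.

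\bigskip
\noindent\textbf{Keywords.} fundamental gap, integral Ricci curvature, convex boundary, collapsing, heat kernel entropy
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be the interior of a compact connected Riemannian manifold of dimension $n\geq2$ with nonempty smooth boundary, and let $0<\lambda_1<\lambda_2\leq\dots$ be its Dirichlet eigenvalues. We study lower bounds for the \emph{mass gap}, or \emph{fundamental gap},
\[
\Gamma(\Omega)=\lambda_2-\lambda_1 .
\]

If the boundary is convex, the first nonzero Neumann eigenvalue is bounded below in terms of the diameter and a lower Ricci bound \cite{LY}. Estimates for $\Gamma$ have needed much more. Convex Euclidean domains of diameter $D$ satisfy $\Gamma\geq\pi^2/(4D^2)$ by \cite{SWYY}, and Andrews and Clutterbuck \cite{AC} proved the sharp bound $3\pi^2/D^2$. The latter also holds on the sphere \cite{SWW,HW,DSW}. There are further estimates on certain positively curved surfaces \cite{KNTW} and for horoconvex hyperbolic domains, see \cite{DENW}. In general the diameter is not enough: $\Gamma D^2$ can be arbitrarily small for convex domains in hyperbolic space \cite{BCN}, and in any manifold with a negatively curved tangent plane \cite{KN}.

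On general manifolds, convexity has therefore been replaced by uniform regularity of the boundary. Following Cheng and Oden \cite{CO}, Oden, Sung and Wang \cite{OSW} estimated the gap under a lower Ricci bound. They assumed in addition an interior rolling ball condition, a bound on the second fundamental form, and control of the sectional curvature near the boundary. Ramos Oliv\'e, Rose, Wang and Wei \cite{RRWW} weakened the Ricci bound to an integral one and kept these additional assumptions. Such assumptions rule out collapsing near the boundary, and the resulting constants degenerate even for smoothings of a Euclidean cube.

We show that for convex boundaries the inradius can take the place of all of them, and we determine how the gap depends on it.

Distances $|xy|$ and balls $B_s(x)$ are intrinsic to $\overline\Omega$. We write
\[
d(x)=\operatorname{dist}(x,\partial\Omega),\qquad r=\max d,\qquad D=\diam\Omega .
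\]
The boundary is \emph{convex} if $\II\geq0$, with the sign for which Euclidean balls are convex. Let $\rho(x)$ be the lowest eigenvalue of $\Ric_x$, let $\rho_-=\max\{0,-\rho\}$, and put
\[
\kappa(p,R)=\sup_{x}R^2\Big(\fint_{B_R(x)}\rho_-^p\Big)^{1/p},\qquad
\beta_n=\frac{1+\sqrt{n-1}}2 .
\]

\begin{theorem}\label{main}
Let $2p>n\geq2$. There is $\eps=\eps(n,p)>0$ with the following property. For every $\beta>\beta_n$ and $\Theta\geq1$ there is $C=C(n,p,\beta,\Theta)$ such that, if $\partial\Omega$ is convex and $\kappa(p,D/\Theta)\leq\eps$, then
\[
\Gamma(\Omega)\geq r^{-2}\exp\big(-C(D/r)^{\beta}\big).
\]
\end{theorem}

A pointwise bound $\Ric\geq-K$, $K\ge0$, is covered by taking $\Theta^2=1+KD^2/\eps$. To our knowledge, no lower bound in terms of $n$, $D$ and $r$ was available even for $\Ric\geq0$. The threshold $\beta_n$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $n\geq3$ and $\beta<\beta_n$. The closed $n$-ball carries metrics with $\Ric\geq0$, totally geodesic boundary and arbitrarily large $D/r$, for which
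\[
\Gamma\leq r^{-2}\exp\big(-(D/r)^\beta\big).
\]
\end{theorem}

We do not settle the endpoint $\beta=\beta_n$, and our constant $C$ is not explicit. The nonconvex boundaries allowed in \cite{OSW,RRWW} are not covered by Theorem~\ref{main}.

The main step concerns the quasihyperbolic distance $k(x,y)=\inf\int_\gamma ds/d$, where $\gamma$ ranges over the curves in $\Omega$ from $x$ to $y$. It plays the part that the John property plays in \cite{RRWW}.

\begin{proposition}\label{qh}
Under the assumptions of Theorem~\ref{main}, all $x,y\in\Omega$ satisfy
\[
k(x,y)\leq C\Big(1+\frac{|xy|}{\min\{d(x),d(y)\}}\Big)^{\beta}.
\]
\end{proposition}

The exponent can be read off from the metrics $ds^2+\sum_{i=1}^{n-1}s^{2a_i}dy_i^2$. Their radial Ricci curvature is nonnegative exactly when
\begin{equation}\label{kasner}
\sum_i\big(a_i-\tfrac12\big)^2\leq\tfrac{n-1}4 .
\end{equation}
So the thickness in one direction can decay like $s^{1-\beta_n}$, and then $\int ds/d$ grows like $s^{\beta_n}$. The difficulty is to prove a version of \eqref{kasner} with no fibration and no sectional curvature bound. We use the Fisher tensor of the heat kernel, which at most scales is close to the projection onto the directions that are not collapsed at that scale. The direction $\nabla d$ is lost when the scale passes the thickness of $\Omega$. An entropy identity expresses the rate at which this transition scale moves through a Hessian, and the Bochner formula bounds that Hessian with the right constant.

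Several ingredients come from earlier work. The control of logarithms of distances by $L^2$ bounds on derivatives goes back to Crippa and De Lellis \cite{CD} and, under Ricci bounds, to Colding and Naber \cite{CN}. The Fisher tensor is a variant of the heat kernel metric of \cite{BBG}; its relation to splitting is studied for Ricci flows in \cite{CK}. We also use the time change of \cite{St,CMT}, the entropy computation of \cite{Ni}, and a commutator formula of the type found in \cite{AT}. For the structure of boundaries under Ricci bounds, see \cite{BNS} in the noncollapsed case and \cite{HY} for inradius collapse.

Section~\ref{prelim} reduces the problem to weighted manifolds with a pointwise curvature bound. Section~\ref{hardysec} shows that $d$ has a well-defined order of magnitude on each ball. Section~\ref{fisher} contains the entropy identity. Proposition~\ref{qh} is proved in Section~\ref{decay}, Theorem~\ref{main} in Section~\ref{gap}, and Theorem~\ref{sharp} in Appendix~\ref{examples}.

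\section{Preliminaries on integral curvature and heat kernels}\label{prelim}

The integral curvature assumption enters through the following known result. It combines the volume comparison of \cite{PW} with the heat kernel bound that follows from the local Sobolev inequality of \cite[Theorem 1.1]{DWZ}.

\begin{theorem}[\cite{PW,DWZ}]\label{known}
For $2p>n$ there is $\eps_0(n,p)>0$ such that the following holds. Let $X$ be a closed $n$-manifold with $\kappa(p,R)\leq\eps_0$ and $\Theta^{-1}\leq\diam X/R\leq\Theta$. Then, with $C=C(n,p,\Theta)$, the volume is $C$-doubling and the heat kernel at time $t$ is at most $C\max\{1,R^2/t\}^{n/2}/\vol X$.
\end{theorem}

We may assume that the double $X$ of $\overline\Omega$ is smooth. Indeed, near $\partial\Omega$ its metric is $du^2+g_{|u|}$. Replace $|u|$ by $\delta\chi(u/\delta)$, where $\chi$ is smooth, even and convex, and $\chi(u)=|u|$ for $|u|\geq1$. As $\delta\to0$, the only unbounded curvature term is
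\[
\mathrm{Rm}(\cdot,\partial_u,\partial_u,\cdot)=\delta^{-1}\chi''(u/\delta)\II+O(1).
\]
Since $\II\geq0$, the function $\rho_-$ stays bounded on the modified region, whose volume is $O(\delta)$. Doubling multiplies $\kappa$ by at most $2^{1/p}$. Hence, with $\eps=\eps_0/2$, the new metrics satisfy $\kappa(p,D/\Theta)\leq\eps_0$ for small $\delta$. They converge uniformly to the old metric, so the eigenvalues and the quantities $D,r,d,k$ converge as well.

\begin{definition}
Let $K>0$ and $N>n$. We call $(\Omega,g,\mu)$, where $\mu=e^{-V}\vol_g$, a \emph{$(K,N)$-half} if $\diam\Omega=1$, if $g$ and $V$ extend by reflection smoothly to the double, and if
\[
\Ric_N:=\Ric+\nabla^2V-\frac{dV\otimes dV}{N-n}\geq-Kg .
\]
\end{definition}

The next lemma is the time change of \cite{St,CMT}; see also \cite{BT}.

\begin{lemma}\label{timechange}
Let $\Omega$ be as above, with smooth double and $D=1$. For every $N>n$ there is a function $\frac14\leq w\leq4$ such that $(\Omega,wg,w\vol_g)$ is a $(K,N)$-half, with $K=K(n,p,\Theta,N)$.
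\end{lemma}

\begin{proof}
Choose a smooth reflection invariant $W\geq\rho_-$ on $X$ with $\fint_XW^p\leq C$. Theorem~\ref{known} gives $\|e^{t\Delta}W\|_\infty\leq C\max\{1,t^{-n/2p}\}$. Put $a=1+\frac{(n-2)(N-2)}{N-n}$. As $n<2p$, there is $\vartheta=\vartheta(n,p,\Theta,N)$ with $a\|(\vartheta-\Delta)^{-1}W\|_\infty\leq\frac12$. By iteration, the equation $\varphi=1+a(\vartheta-\Delta)^{-1}(W\varphi)$ has a smooth invariant solution with $1\leq\varphi\leq2$. The function $f=a^{-1}\log\varphi$ satisfies $\Delta f+a|\nabla f|^2\leq\vartheta-W$. For the metric $e^{2f}g$ and the measure $e^{2f}\vol_g$ we have $V=(n-2)f$, and the formula for a conformal change gives
\[
\Ric_N=\Ric_g-(\Delta f)g-(a-1)\,df\otimes df\geq-\vartheta g .
\]
The new diameter of $\Omega$ lies in $[1,2]$, and we rescale it to $1$.
\end{proof}

This change preserves the Dirichlet integral and alters distances, $d$ and $k$ by bounded factors. \emph{Until the end of Section~\ref{decay} we work on a $(K,N)$-half.} Constants depend only on $n,K,N$ unless indicated, and integrals are taken with respect to $\mu$. A function is called smooth if its even extension to the double is smooth. Such functions satisfy the Neumann condition, so integration by parts produces no boundary terms.

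Let $L=\Delta-\nabla V\cdot\nabla$, let $P_\tau$ be its Neumann semigroup, and let $H=H_\tau(x,y)$ be the kernel of $P_\tau$. Write $\ell=\log H$ and $q=1+|xy|^2/\tau$. The following standard facts hold on the double for $0<\tau\leq1$, and descend to $\Omega$.

\smallskip
(P1) Balls satisfy the Poincar\'e inequality, and $c\eta^N\leq\mu(B_{\eta s}(x))/\mu(B_s(x))\leq C\eta^c$ for $\eta,s\in(0,1]$. With the Bochner formula this gives, for smooth $h$,
\begin{equation}\label{CZ}
\|\nabla h\|_2+\|\nabla^2h\|_2\leq C\|Lh\|_2 .
\end{equation}

(P2) We have $|\ell+\log\mu(B_{\sqrt\tau}(x))|\leq Cq$ and
\[
\big(q+\tau|\nabla_x\ell|^2+\tau|\nabla_y\ell|^2+\tau|\partial_\tau\ell|\big)^2H\leq\frac{Ce^{-q/5}}{\mu(B_{\sqrt\tau}(x))}.
\]
This follows from \cite[Theorem 1.2, Corollary 1.2 and its proof]{JLZ}, where the lower bound for $H$ and the upper bounds for $H$, $|\nabla H|$ and $|\partial_\tau H|$ have Gaussian constants arbitrarily close to $4$. The integral of the right side over $\{y:|xy|\geq R\}$ is at most $C\tau/R^2$. We call this the \emph{tail bound}.

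\smallskip
(P3) By \cite[Section 4.7]{BGL}, $|\nabla P_\tau f|^2\leq e^{2K\tau}P_\tau|\nabla f|^2$ and
\[
\frac{2\tau}{1+2K\tau}|\nabla P_\tau f|^2\leq P_\tau(f^2)-(P_\tau f)^2\leq C\tau P_\tau|\nabla f|^2 .
\]

(P4) Every ball $B$ of radius $R$ has a smooth cutoff $0\leq\chi\leq1$, equal to $1$ on $B$ and supported in $2B$, with $R|\nabla\chi|+R^2|L\chi|\leq C$; see \cite[Lemma 3.1]{MN}.

\smallskip
Fix $o\in\Omega$ and $s\leq1$, and let $B_j=B_{2^js}(o)$. We say that a smooth function $h$ is \emph{adapted} to $(o,s)$ if
\[
|h|+s|\nabla h|+s^2|Lh|\leq Ce^{-|ox|/s}/\mu(B_0).
\]
Using (P1) and (P4), we can then write $h=\sum_jh_j$ with $h_j$ supported in $B_j$, and
\begin{equation}\label{dyadic}
\mu(B_j)^{1/2}\|Lh_j\|_2\leq C2^{-j}s^{-2},\qquad \int|h|F\leq C\sum_j2^{-j}\fint_{B_j}F\quad\text{for }F\geq0 .
\end{equation}
We use logarithmic scales $\omega\leq0$, and put
\[
s=e^\omega,\qquad t=s^2,\qquad v=H_t(o,\cdot),\qquad \E_\omega F=\int Fv .
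\]
By (P2), $v$ is adapted to $(o,s)$.

\section{Hardy inequalities and the thickness of balls}\label{hardysec}

\begin{lemma}\label{hardy}
For $\phi\in H^1_0(\Omega)$ and smooth $h$,
\[
\int\frac{\phi^2}{d^2}\leq C\int|\nabla\phi|^2,\qquad \int\frac{(\nabla d\cdot\nabla h)^2}{d^2}\leq C\int(Lh)^2 .
\]
\end{lemma}

\begin{proof}
Up to a null set, $\Omega$ is foliated by the normal geodesics from $\partial\Omega$ to its cut locus. Let $\mathcal A(u)$ be the density of $\mu$ along one of them. The reflection symmetry gives $(\log\mathcal A)'(0)=0$, and the Riccati equation gives $(\log\mathcal A)''\leq K$. Thus $Ld\leq K$, and $e^{-Ku}\mathcal A$ is nonincreasing. A nonincreasing weight is a superposition of indicator functions of intervals $[0,u_0]$. So the classical Hardy inequality gives
\[
\int F^2u^{-2}\mathcal A\,du\leq4e^K\int F'^2\mathcal A\,du\qquad\text{if }F(0)=0 .
\]
Take $F=\phi$ for the first claim. For the second take $F=\nabla d\cdot\nabla h$, for which $F(0)=0$ and $F'=\nabla^2h(\nabla d,\nabla d)$, and use \eqref{CZ}.
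\end{proof}

For $0<\eta\le1$, call a set $E\subset\Omega$ \emph{$\eta$-large at $(o,s)$} if $\mu(E\cap B_{s/\eta}(o))\geq\eta\mu(B_s(o))$.

\begin{lemma}\label{connect}
Any two sets that are $\eta$-large at $(o,s)$ are joined by a curve in $\Omega$ of length at most $C_\eta s$ along which $\log d$ oscillates by at most $C_\eta$.
\end{lemma}

\begin{proof}
We may assume that both sets $E,E'$ lie in $B_{s/\eta}(o)$. Give a Lipschitz curve $\gamma$ in $\Omega$ the cost $\int(|(\log d\circ\gamma)'|+|\gamma'|/s)$. Let $F_0(x)$ be the infimum of the costs of curves from $E$ to $x$, and let $a=\inf_{E'}F_0$. We must bound $a$.

The function $F=\min\{F_0,a\}$ is bounded and locally Lipschitz. Since $d$ is locally semiconcave, its gradient is continuous at its points of differentiability. Therefore, almost everywhere and for all vectors $Z$,
\[
|\nabla F\cdot Z|\leq|\nabla d\cdot Z|/d+|Z|/s .
\]
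Let $0\leq\phi\leq1$ be smooth and supported in $B_{2s/\eta}(o)$. By (P2), the function $h=\frac1{t\mu(B_0)}\int_0^tP_\theta\phi\,d\theta$ is adapted to $(o,s)$, with constant $C_\eta$. Lemma~\ref{hardy} and \eqref{dyadic} give
\[
\frac1{\mu(B_0)}\int\phi\,(P_tF-F)=t\int F\,Lh\leq t\int\frac{|\nabla d\cdot\nabla h|}d+s\int|\nabla h|\leq C_\eta .
\]
There is no boundary term, because $F$ is bounded and $\nabla d\cdot\nabla h=O(d)$. Now let $\phi\to1_E$ in $L^1$. On $E$ we have $F=0$. We also have $P_tF\geq c_\eta a$ there, by (P2) and because $F=a$ on $E'$. Hence $a\leq C_\eta$.
\end{proof}

Let $m(\omega)$ be a median of $\log d$ on $B_{e^\omega}(o)$. We think of $e^{m(\omega)}$ as the thickness of this ball. Applying Lemma~\ref{connect} to sublevel and superlevel sets of $d$ gives
\begin{equation}\label{lip}
|m(\omega)-m(\omega')|\leq C(1+|\omega-\omega'|).
\end{equation}
A set $E$ with $\E_\omega1_E\geq\eta$ is $c_\eta$-large at $(o,e^\omega)$. So the same lemma gives, for every $\eta>0$,
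\begin{equation}\label{tight}
\E_\omega1_{\{|\log d-m(\omega)|>C_\eta\}}\leq\eta .
\end{equation}
These two estimates already imply Theorem~\ref{main} with some exponent. The next two sections find the optimal slope in the lower bound in \eqref{lip}.

\section{The Fisher tensor and an entropy identity}\label{fisher}

Define $b_\tau\colon\overline\Omega\to L^2(\mu)$ by $b_\tau(x)=\sqrt{8\tau H_\tau(x,\cdot)}$. The pullback of the Hilbert metric $\langle\cdot,\cdot\rangle$ under $b_\tau$ is the \emph{Fisher tensor}
\[
\Pi_\tau(x)=2\tau\int\nabla_x\ell\otimes\nabla_x\ell\;H\,d\mu(y).
\]
By (P2),
\begin{equation}\label{bbounds}
|b_\tau|^2=8\tau,\qquad|\nabla b_\tau|\leq C,\qquad|Lb_\tau|\leq C\tau^{-1/2}.
\end{equation}
For $Z\in T_x\Omega$, apply the lower variance bound in (P3) to $f=Z\cdot\nabla_x\ell(x,\cdot)$. This shows that
\[
\Pi_\tau^\perp:=(1+2K\tau)g-\Pi_\tau\geq0 .
\]
We denote the inner product of two tensors by a colon. For a function $f$ with values in $\mathbb R$ or in a Hilbert space, put
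\[
\mathcal D_f(x,y)=2\tau\nabla_x\ell\cdot\nabla f(x)-f(y)+f(x).
\]

\begin{lemma}\label{CR}
For Lipschitz $f$,
\[
\frac1{2\tau}\iint|\mathcal D_f|^2H+\int\Pi_\tau^\perp(\nabla f,\nabla f)\leq2\int\nabla f\cdot\nabla(f-P_\tau f)+2K\tau\int|\nabla f|^2 .
\]
For smooth $f$ the right side is at most $C\tau\|Lf\|_2^2$.
\end{lemma}

\begin{proof}
After expanding the square, the first term equals
\[
\int\Pi_\tau(\nabla f,\nabla f)-2\int\nabla f\cdot\nabla P_\tau f+\frac1\tau\int f(f-P_\tau f).
\]
By the spectral theorem the last summand is at most $\int|\nabla f|^2$. The second claim follows from the spectral theorem and \eqref{CZ}.
\end{proof}

The next lemma says that a direction visible at one scale is visible at all much smaller scales. It also says that $\nabla d$ is visible below the scale $d$ and invisible above it.

\begin{lemma}\label{visible}
Let $B=B_R(o)$ and $\tau\leq\tau'\leq\min\{1,R^2\}$. Let $\zeta$ be either $d$ or the distance from $o$. Then
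\begin{gather}
\fint_B\Pi_\tau^\perp:\Pi_{\tau'}+\frac1\tau\fint_B\int|\mathcal D_{b_{\tau'}}|^2H_\tau\,d\mu(y)\leq C\frac\tau{\tau'},\label{nested}\\
\fint_Bd^{-2}\,\Pi_\tau(\nabla d,\nabla d)\leq\frac C\tau,\label{invis}\\
\fint_B1_{\{\zeta\geq z\}}\Pi_\tau^\perp(\nabla\zeta,\nabla\zeta)\leq C\frac{\sqrt\tau}z\qquad\text{if }z>0\text{ and }\zeta(o)\leq R.\label{vis}
\end{gather}
For $R=e^\omega$ the same estimates hold with $\E_\omega$ in place of $\fint_B$.
\end{lemma}

\begin{proof}
Let $\chi$ be the cutoff of $2B$. By \eqref{bbounds}, $f=\chi b_{\tau'}$ satisfies $\|Lf\|_2^2\leq C\mu(B)/\tau'$. For $x\in B$ we have $\mathcal D_f=\mathcal D_{b_{\tau'}}$ unless $|xy|\geq R$. Moreover $|\mathcal D_{b_{\tau'}}|^2\leq C\tau(q+\tau|\nabla_x\ell|^2)$ everywhere. So \eqref{nested} follows from Lemma~\ref{CR} and the tail bound. Lemma~\ref{hardy}, applied to the components of $\chi b_\tau$, gives \eqref{invis}.

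For \eqref{vis} we may assume $z\leq\min\{1,2R\}$. Fix a smooth nondecreasing $\phi$ with $\phi=0$ on $[0,\frac12]$ and $\phi'=1$ on $[1,\infty)$, and let $f=\chi z\phi(\zeta/z)$. Then $|\nabla f|\leq C$, so $|f-P_\tau f|\leq C\sqrt\tau$. The Laplacian comparison $L\zeta\leq C/\zeta$ gives $Lf\leq Cz^{-1}1_{4B}$ in the sense of distributions. Hence $Lf$ is a measure of total mass zero and of total variation at most $C\mu(B)/z$. Lemma~\ref{CR} now gives \eqref{vis}.

The last assertion follows from \eqref{dyadic}.
\end{proof}

Let $S_\tau(x)=-\int\ell H\,d\mu(y)$ be the entropy of the heat kernel. By (P2),
\begin{equation}\label{Svol}
S_\tau(x)=\log\mu(B_{\sqrt\tau}(x))+O(1).
\end{equation}

\begin{lemma}[Entropy identity]\label{identity}
Fix $\Lambda\geq1$, and let $\tau'=\Lambda\tau\leq1$. There is a function $\Psi_{\tau'}$, depending continuously on $\tau'$, with $|\Psi_{\tau'}-S_{\tau'}|\leq C\Lambda$ and the following property. If $B$ is a ball of radius $R\geq\sqrt{\tau'}$ and $h$ is smooth and supported in $B$, then
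\[
\Big|\int\Psi_{\tau'}Lh-\int\Pi_{\tau'}:\nabla^2h\Big|\leq C\big(e(B)\mu(B)\big)^{1/2}\|Lh\|_2,
\]
where $e(B)=\fint_{3B}\Pi_{\tau'}^\perp:\Pi_\tau+\Lambda^{-1}+\tau'$.
\end{lemma}

\begin{proof}
In this proof $H$, $\ell$, $q$ and $\mathcal D$ refer to the time $\tau$, and $b=b_{\tau'}$. Put
\[
Q=-\frac{|b(x)-b(y)|^2}{4\tau},\qquad c(x)=\int(\ell-Q)H\,d\mu(y),\qquad G=\ell-Q-c(x).
\]
Then $c=-S_\tau+O(1)$ and $|G|\leq Cq$. Let $Z$ denote differentiation along $\nabla h$, and let $\mathbf Z=Z_x+Z_y$. We first estimate $\iint G\,\mathbf ZH$ and then compute it.

\emph{Step 1.} From the definitions,
\[
\nabla_x(\ell-Q)=(g-\Pi_{\tau'})\nabla_x\ell+\frac1{2\tau}\langle\mathcal D_b,\nabla b(x)\rangle .
\]
Since $(g-\Pi_{\tau'})^2\leq C\Pi^\perp_{\tau'}+C\tau'g$, estimate \eqref{nested} gives
\[
\tau\iint_{x\in3B}|\nabla_x(\ell-Q)|^2H\leq Ce(B)\mu(B).
\]
The function $\ell-Q$ is symmetric, and $\tau/R^2\leq\Lambda^{-1}$. By the tail bound, the same estimate therefore holds for $\nabla_y$ on the set $\{x\in2B\}$. The upper variance bound in (P3) then gives $\iint_{x\in2B}G^2H\leq Ce(B)\mu(B)$. By the tail bound again, the pairs with $y\in B$ and $x\notin2B$ contribute at most $C\mu(B)/\Lambda$ to $\iint G^2H$.

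The function $\mathbf Z\ell$ vanishes unless $x$ or $y$ lies in $B$, and $2\tau\mathbf Z\ell=\mathcal D_h(x,y)+\mathcal D_h(y,x)$. By Lemma~\ref{CR}, $\iint(\mathbf Z\ell)^2H\leq C\|Lh\|_2^2$. Hence
\begin{equation}\label{step1}
\Big|\iint G\,\mathbf ZH\Big|\leq C\big(e(B)\mu(B)\big)^{1/2}\|Lh\|_2 .
\end{equation}

\emph{Step 2.} Integration by parts gives
\[
\iint\ell\,\mathbf ZH=\iint\mathbf Z(H\ell-H)=2\int S_\tau Lh,\qquad\iint c(x)\,\mathbf ZH=-\int(P_\tau c)Lh .
\]
For $0\leq\theta\leq\tau/2$ let $\phi=P_\theta b$, $\psi=P_{\tau-\theta}b$ and $J(\theta)=\int\langle\phi,Z\psi\rangle$. Since $|b|$ is constant, $\iint Q\,\mathbf ZH=J(0)/\tau$. We have $J(\tau/2)=-\frac12\int|P_{\tau/2}b|^2Lh$, and
\begin{align*}
J'(\theta)&=\int\langle L\phi,Z\psi\rangle+\langle Z\phi,L\psi\rangle+\langle\phi,L\psi\rangle Lh\\
&=-2\int\nabla^2h(\nabla\phi,\nabla\psi)+\int\big(\nabla\phi\cdot\nabla\psi+\langle\phi,L\psi\rangle\big)Lh ,
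\end{align*}
where the Hilbert space components are summed. Integrating over $\theta$, we obtain
\[
\frac{J(0)}\tau=\int\widetilde\Pi:\nabla^2h-\int\Upsilon\,Lh,\qquad\widetilde\Pi=\frac2\tau\int_0^{\tau/2}\nabla\phi\otimes\nabla\psi\,d\theta .
\]
Here $\Upsilon$ does not depend on $h$, and $|\Upsilon|\leq C\Lambda$ by \eqref{bbounds} and (P3). With $\Psi_{\tau'}=2S_\tau+P_\tau c+\Upsilon$ we have shown that
\[
\iint G\,\mathbf ZH=\int\Psi_{\tau'}Lh-\int\widetilde\Pi:\nabla^2h .
\]
By \eqref{Svol} and doubling, $P_\tau S_\tau=S_\tau+O(1)$ and $S_{\tau'}=S_\tau+O(1+\log\Lambda)$. So $|\Psi_{\tau'}-S_{\tau'}|\leq C\Lambda$.

\emph{Step 3.} For $\theta\leq\tau$, the function $f=P_\theta b-b$ satisfies $|f|\leq C\tau/\sqrt{\tau'}$ and $|Lf|\leq C/\sqrt{\tau'}$. Caccioppoli's inequality gives $\fint_B|\nabla f|^2\leq C/\Lambda$. Thus $\fint_B|\widetilde\Pi-\Pi_{\tau'}|^2\leq C/\Lambda$, and the lemma follows from \eqref{step1} and \eqref{CZ}.
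\end{proof}

The error $e(B)$ need not be small at a given scale, but it is small on average over scales. For $T\geq1$ put
\[
\overline\Pi_\sigma=\frac1T\int_{\sigma-T}^\sigma\Pi_{e^{2u}}\,du,\qquad A=-2t\nabla^2\log v .
\]

\begin{proposition}\label{potential}
On $\{\sigma+T\leq\omega\leq0\}$ there is a $C^1$ function $U(\sigma,\omega)$ with $|U|\leq C(\omega-\sigma)$ and
\[
\partial_\sigma U=\E_\omega\tr\overline\Pi_\sigma+O(T^{-1/4}),\qquad\partial_\omega U=-\E_\omega(A:\overline\Pi_\sigma)+O(T^{-1/4}).
\]
\end{proposition}

\begin{proof}
Take $\Lambda=\sqrt T$ and
\[
U=\frac1T\int_{\sigma-T}^\sigma\E_\omega\Psi_{e^{2u}}\,du-S_t(o).
\]
The bound on $|U|$ follows from \eqref{Svol} and doubling.

Up to $O(\Lambda/T)$, the derivative $\partial_\sigma U$ is the average over $u\in[\sigma-T,\sigma]$ of
\[
\partial_u\E_\omega S_\tau=2\tau\iint v(x)|\nabla_y\ell|^2H,\qquad\tau=e^{2u}.
\]
Replacing $v(x)$ by $v(y)$ turns this into $\E_\omega\tr\Pi_\tau$. The error is $O(\sqrt{\tau/t})=O(e^{-T})$. This follows from Cauchy--Schwarz, (P2), and
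\[
\iint\big(\sqrt{v(x)}-\sqrt{v(y)}\big)^2H\leq2\tau\|\nabla\sqrt v\|_2^2\leq C\tau/t .
\]

For the other derivative let $\tau'=e^{2u}$ and $\tau=\tau'/\Lambda$. Lemma~\ref{identity} and \eqref{dyadic} give
\[
\partial_\omega\E_\omega\Psi_{\tau'}=2t\int\Psi_{\tau'}Lv=2t\int\Pi_{\tau'}:\nabla^2v+O\Big(\sum_j2^{-j}e(B_j)^{1/2}\Big).
\]
We have $\Pi_{\tau'}^\perp:\Pi_\tau=\tr\Pi_\tau-\tr\Pi_{\tau'}+\Pi_\tau^\perp:\Pi_{\tau'}+O(\tau')$. The traces are bounded, and their difference telescopes when integrated in $u$. With \eqref{nested}, the average of $e(B_j)$ over $u$ is therefore at most
\[
C\big(T^{-1}(1+\log\Lambda)+\Lambda^{-1}\big)\leq CT^{-1/2}.
\]
Finally, $2t\nabla^2v=-Av+8t\nabla\sqrt v\otimes\nabla\sqrt v$ and $\partial_\omega S_t(o)=8t\int|\nabla\sqrt v|^2$. Since $\|L\sqrt v\|_2\leq C/t$, Lemma~\ref{CR} gives
\[
t\int(g-\Pi_{\tau'})(\nabla\sqrt v,\nabla\sqrt v)=O(\tau'/t)=O(e^{-2T}).
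\]
Together these prove the formula for $\partial_\omega U$.
\end{proof}

\section{Decay of the thickness and the quasihyperbolic estimate}\label{decay}

The dimension enters the exponent through the following form of Ni's entropy computation \cite{Ni}.

\begin{lemma}\label{bochner}
For every bounded interval $I\subset(-\infty,0]$,
\[
\int_I\E_\omega\big|A-\tfrac12g\big|^2\,d\omega\leq\frac N4|I|+C .
\]
\end{lemma}

\begin{proof}
Let $z=2t\nabla V\cdot\nabla\log v$ and $\mathcal F=2t\,\E_\omega|\nabla\log v|^2=\E_\omega(\tr A+z)$. By (P2), $0\leq\mathcal F\leq C$. The Bochner formula gives
\[
\partial_t\E_\omega|\nabla\log v|^2=-2\E_\omega\big(|\nabla^2\log v|^2+(\Ric+\nabla^2V)(\nabla\log v,\nabla\log v)\big).
\]
Therefore
\[
\tfrac12\partial_\omega\mathcal F\leq\E_\omega\Big(\tr A-|A|^2+z-\frac{z^2}{N-n}\Big)+2Kt\mathcal F\leq\frac N4-\E_\omega\big|A-\tfrac12g\big|^2+Ce^{2\omega}.
\]
Integrate over $I$.
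\end{proof}

\begin{proposition}\label{slope}
Let $\alpha>\frac{\sqrt{N-1}-1}2$. If $\log d(o)\leq\omega\leq\omega'\leq0$, then
\[
m(\omega')\geq m(\omega)-\alpha(\omega'-\omega)-C_\alpha .
\]
\end{proposition}

\begin{proof}
By \eqref{lip} and iteration, it suffices to find an integer $i=i(n,K,N,\alpha)$ such that $m(\omega+i)\geq m(\omega)-\alpha i$ whenever $\log d(o)\leq\omega\leq-i$. Suppose that for every $i$ this fails for some $(K,N)$-half, some point $o$, and some $\omega_i$. Below, $o(1)$ refers to $i\to\infty$.

\emph{Step 1: an interval on which $m$ is almost affine.} By \eqref{lip}, a subsequence of the functions $x\mapsto(m(\omega_i+ix)-m(\omega_i))/i$ converges uniformly on $[0,1]$ to a Lipschitz function $f$. It satisfies $f(0)=0$ and $f(1)\leq-\alpha<0$. To the right of the last zero of $f$ there is a point of differentiability $x_0\in(0,1)$ with
\[
f(x_0)<0,\qquad a:=f'(x_0)\leq-\alpha .
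\]
Fix $\delta>0$. Choose $0<h<1-x_0$ so small that $7\delta h\leq x_0$ and that $f$ is within $\delta h/2$ of its tangent line at $x_0$ on $[x_0,x_0+h]$. Put $I=\omega_i+i[x_0,x_0+h]$ and $T=\delta|I|$, so that $T\to\infty$. Since $d(o)\leq e^{\omega_i}$, we have $m(\omega_i)\leq\omega_i+\log2$. For large $i$, the rescaled tangent line is thus an affine function $l$ of slope $a$ with
\[
|m-l|\leq T,\qquad l(\omega)\leq\omega_i\leq\omega-7T\qquad\text{on }I .
\]

\emph{Step 2: three scales.} For $\omega\in I$ let
\[
\sigma_1=l(\omega)-2T,\qquad\sigma_2=l(\omega)+3T,\qquad\sigma_3=\omega-T,\qquad\overline\Pi_j=\overline\Pi_{\sigma_j}.
\]
The windows $[\sigma_j-T,\sigma_j]$ are at distance at least $T$ from each other. The first lies below $m(\omega)-T$, and the second lies above $m(\omega)+T$. For tensors depending on $\omega$, use the inner product $(Y,Y')=\fint_I\E_\omega(Y:Y')\,d\omega$. Put $k_j=(g,\overline\Pi_j)$ and $\Xi=\overline\Pi_1-\overline\Pi_2$.

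From $0\leq\Pi_\tau\leq(1+2K\tau)g$ we get $\|\overline\Pi_j\|^2\leq k_j+o(1)$. From \eqref{nested} we get $(\overline\Pi_j,\overline\Pi_{j'})=k_{j'}+o(1)$ for $j<j'$. Hence
\begin{equation}\label{orth}
\|\Xi\|^2\leq k_1-k_2+o(1),\qquad\|\overline\Pi_3\|^2\leq k_3+o(1),\qquad(\Xi,\overline\Pi_3)=o(1).
\end{equation}

By \eqref{tight}, $|\log d-m|\leq T/2$ outside a set of $\E_\omega$-measure $o(1)$. Apply \eqref{vis}, with $\zeta=d$ and $z=e^{m-T/2}$, in the first window, and apply \eqref{invis} in the second. This gives $(\Xi,\nabla d\otimes\nabla d)=1+o(1)$, so $\|\Xi\|\geq1-o(1)$. Next apply \eqref{vis} in the third window, with $\zeta$ the distance from $o$ and $z=e^{\omega-T/2}$. The ball $B_z(o)$ has $\E_\omega$-measure $o(1)$ by (P1), so $\|\overline\Pi_3\|\geq1-o(1)$. By \eqref{orth},
\begin{equation}\label{rank}
k_1-k_2\geq1-o(1),\qquad k_3\geq1-o(1).
\end{equation}

\emph{Step 3: the Bochner bound.} By Proposition~\ref{potential}, the functions $U(\sigma_1,\omega)-U(\sigma_2,\omega)$ and $U(\sigma_3,\omega)$ are bounded by $CT=C\delta|I|$ on $I$. So their total derivatives in $\omega$ have mean $O(\delta)$. Since $\sigma_1'=\sigma_2'=a$ and $\sigma_3'=1$, this says that
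\[
(A,\Xi)=a(k_1-k_2)+O(\delta)+o(1),\qquad(A,\overline\Pi_3)=k_3+O(\delta)+o(1).
\]
Let $Y=(a-\frac12)\Xi+\frac12\overline\Pi_3$. By Lemma~\ref{bochner} and \eqref{orth},
\begin{align*}
\frac N4+o(1)\geq\big\|A-\tfrac12g\big\|^2&\geq2\big(A-\tfrac12g,Y\big)-\|Y\|^2\\
&\geq\big(a-\tfrac12\big)^2(k_1-k_2)+\tfrac14k_3-C\delta-o(1).
\end{align*}
Use \eqref{rank}, let $i\to\infty$, and then let $\delta\to0$. We obtain $(a-\frac12)^2\leq\frac{N-1}4$, which contradicts $a\leq-\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{qh}]
Choose $N>n$ so close to $n$ that Proposition~\ref{slope} applies with $\alpha=\beta-1$. By Section~\ref{prelim} we may work on a $(K,N)$-half. Constants may now depend on $\beta$.

Let $M_o(\omega)$ be a median of $k(o,\cdot)$ on $B_{e^\omega}(o)$. At $\omega_0=\log d(o)-1$ we have $M_o(\omega_0)\leq C$ and $|m(\omega_0)-\omega_0|\leq C$. So Proposition~\ref{slope} and \eqref{lip} give
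\[
e^{\omega-m(\omega)}\leq C\big(e^\omega/d(o)\big)^\beta\qquad\text{for }\omega_0\leq\omega\leq0 .
\]
By \eqref{tight}, for a suitable $C$ the set
\[
E_o(\omega)=\{k(o,\cdot)\leq M_o(\omega)\}\cap\{\log d\geq m(\omega)-C\}
\]
is $c$-large at $(o,e^\omega)$. By Lemma~\ref{connect}, it lies within quasihyperbolic distance $Ce^{\omega-m(\omega)}$ of any other $c$-large set. Apply this to $\{k(o,\cdot)\geq M_o(\omega')\}$, where $\omega\leq\omega'\leq\min\{\omega+1,0\}$. We get $M_o(\omega')\leq M_o(\omega)+Ce^{\omega-m(\omega)}$, and summing a geometric series gives
\[
M_o(\omega)\leq C\big(e^\omega/d(o)\big)^\beta .
\]

If $|xy|\leq\frac12\max\{d(x),d(y)\}$, then $k(x,y)\leq1$. Otherwise take $e^\omega=|xy|$. The sets $E_x(\omega)$ and $E_y(\omega)$ are both $c$-large at $(x,e^\omega)$. Hence $k(x,y)\leq M_x(\omega)+M_y(\omega)+C(|xy|/d(x))^\beta$, which proves the claim.
\end{proof}

\section{The fundamental gap estimate}\label{gap}

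As in \cite{CO,OSW,RRWW}, we regard the gap as a Poincar\'e constant for the ground state measure. The Hardy inequality lets us discard a neighbourhood of the boundary, so no estimate for the ground state is needed there.

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that the double is smooth and that $D=1$. Let $u_1>0$ and $u_2$ be orthonormal eigenfunctions for $\lambda_1$ and $\lambda_2$. We use the distances and the measure $\mu$ of the $(K,N)$-half from the preceding proof. Its inradius, again denoted by $r$, differs from the original one by a factor of at most $2$. We have $Lu_1=-\lambda_1w^{-1}u_1$. With $f=u_2/u_1$ and $\nu=u_1^2\mu$, the ground state identity reads
\[
\int|\nabla f|^2d\nu=\Gamma .
\]

A cutoff on an inscribed ball shows that $\lambda_1\leq Cr^{-2}$. We may assume $\Gamma\leq r^{-2}$, so that $\lambda_2\leq Cr^{-2}$ too. For $a\in\mathbb R$ we have $\int(u_2-au_1)^2d\mu\geq\frac14(1+a^2)$. By Lemma~\ref{hardy}, the set $\{d<\delta r\}$ contributes at most $C\delta^2(1+a^2)$ to this integral. So for a small constant $\delta$ and all $a$,
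\begin{equation}\label{thick}
\int_{\{d\geq\delta r\}}(f-a)^2d\nu\geq\frac18 .
\end{equation}

Let $B_x=B_{d(x)/4}(x)$, and let $f_x$ be the $\nu$-mean of $f$ on $B_x$. By (P1) and the bound $\lambda_1d(x)^2\leq C$, Moser's Harnack inequality \cite{SC} gives $\sup_{B_x}u_1\leq C\inf_{B_x}u_1$. The Poincar\'e inequality then gives
\begin{equation}\label{local}
\int_{B_x}(f-f_x)^2d\nu\leq Cr^2\Gamma .
\end{equation}
If $|xx'|\leq d(x)/10$, then $B_x\cap B_{x'}$ contains $B_{d(x)/10}(x)$. So $B_x$, $B_{x'}$ and their intersection have comparable $\nu$-measures, and $\nu(B_x)(f_x-f_{x'})^2\leq Cr^2\Gamma$.

Fix $o$ with $d(o)=r$. By Proposition~\ref{qh}, every $x$ with $d(x)\geq\delta r$ is joined to $o$ by at most $Cr^{-\beta}$ such steps, since a full step along a curve uses quasihyperbolic length at least $\frac1{11}$. Each step changes $\nu(B_x)$ by a bounded factor. With \eqref{local} we get
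\[
\int_{B_x}(f-f_o)^2d\nu\leq\exp(Cr^{-\beta})\,r^2\Gamma .
\]
At most $Cr^{-N}$ of these balls cover $\{d\geq\delta r\}$. Taking $a=f_o$ in \eqref{thick} gives $r^2\Gamma\geq\exp(-Cr^{-\beta})$.
\end{proof}

\appendix
\section{Optimality of the exponent}\label{examples}

The examples are warped products with a shrinking circle, in the spirit of \cite{Wei}. They have two thick ends separated by a long thin region.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix $a>0$ with $\beta<1+a<\beta_n$. Then
\[
\gamma:=\tfrac{n-2}4-a(a+1)>0 .
\]
Let $S$ be large. All constants below are independent of $S$.

\emph{Step 1: the base.} Fix a smooth concave function $\xi_1$ on $[0,2]$, symmetric about $1$, with $\xi_1(s)=s$ for $s\leq\frac12$. Put $\xi(s)=S\xi_1(s/S)$, so that $|\xi'|\leq1$ and $0\leq-\xi''\leq C/\xi$. Let $f=\sqrt\xi$ on $[1,2S-1]$. Extend $f$ symmetrically, and independently of $S$, to a smooth concave function that is linear with slope $\pm1$ near its two zeros. Then $ds^2+f^2g_{\mathbb S^{n-2}}$ is a metric of nonnegative sectional curvature on a sphere $Y$ of dimension $n-1$, with uniformly bounded geometry.

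Let $\theta$ be the distance from a fixed point of $\mathbb S^{n-2}$, and let $Y_+=\{\theta<\pi/2\}$. The boundary of $Y_+$ is the fixed set of a reflection. The distance $x$ from it is smooth and concave on a collar $\{x<2c\}$, and $x\leq\frac\pi2f\cos\theta$.

For $W>0$ on $Y_+$, the metric $g_Y+W^2dy^2$ has $\Ric\geq0$ if and only if
\begin{equation}\label{warp}
\nabla^2W\leq W\Ric_Y,\qquad\Delta W\leq0 .
\end{equation}
One solution is $W_0=\phi(x)$, where $\phi$ is smooth, concave and nondecreasing, $\phi(x)=x$ near $0$, and $\phi$ is constant for $x\geq c$.

\emph{Step 2: a decaying solution.} Let $W_1=\xi^{-a}\cos^\eta\theta$ with $0<\eta<1$, and put $u=\xi'/\xi$. In an orthonormal frame that starts with $\partial_s$ and $f^{-1}\partial_\theta$, the tensor $\mathcal M=\Ric_Y-\nabla^2W_1/W_1$ satisfies
\begin{gather*}
\mathcal M_{11}=\gamma u^2-\big(\tfrac{n-2}2-a\big)\frac{\xi''}\xi\geq\gamma u^2,\qquad\mathcal M_{12}=-\eta\big(a+\tfrac12\big)\frac{u\tan\theta}f,\\
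\mathcal M_{22}\geq\frac{\eta+\eta(1-\eta)\tan^2\theta}{f^2},\qquad\mathcal M_{jj}\geq\frac\eta{f^2}\quad(j\geq3).
\end{gather*}
The other off-diagonal entries vanish. Fix $\eta$ with $\gamma(1-\eta)\geq\eta(a+\frac12)^2$, so that $\mathcal M\geq0$. Also $-\Delta W_1/W_1\geq\eta/\xi-C/\xi^2$. So $W_1$ satisfies \eqref{warp} on $\{\xi\geq s_0\}$, for a large constant $s_0$.

\emph{Step 3: gluing.} Choose $C_1$ with $C_1W_1\geq2W_0$ on $\{s_0\leq\xi\leq s_0+1\}$. Let $\zeta(z)$ be smooth and concave, and equal to $\min\{z,1\}$ outside $[\frac12,2]$. The function $(z_0,z_1)\mapsto z_0\zeta(z_1/z_0)$ is concave, homogeneous of degree one, and nondecreasing in each variable. It therefore preserves \eqref{warp}. Put
\[
W=W_0\,\zeta(C_1W_1/W_0)\quad\text{on }\{\xi\geq s_0\},\qquad W=W_0\quad\text{elsewhere}.
\]
Then $W$ is smooth, satisfies \eqref{warp}, and equals $x$ near $\partial Y_+$. So $g_Y+W^2dy^2$, with $y\in\mathbb R/2\pi\mathbb Z$, closes up to a smooth metric with $\Ric\geq0$ on the $n$-sphere.

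Let $\Omega=\{0<y<\pi\}$. This is a ball whose boundary is the fixed set of $y\mapsto-y$, and is therefore totally geodesic. Since $W\leq C$ and the two ends do not depend on $S$, we have $r\asymp1$, $D\asymp S$ and $\lambda_1\leq C$.

\emph{Step 4: the gap.} The Dirichlet inequality in the variable $y$ gives $\int|\nabla\psi|^2\geq\int W^{-2}\psi^2$ for $\psi\in H^1_0(\Omega)$. On $\{|s-S|\leq S/2\}$ we have $W^{-2}\geq cS^{2a}$. Let $u_1$ be the normalized ground state, and let $\varphi=c'S^a(S/2-|s-S|)_+$. Then
\[
\int W^{-2}e^{2\varphi}u_1^2\leq\int|\nabla(e^\varphi u_1)|^2=\int(\lambda_1+|\nabla\varphi|^2)e^{2\varphi}u_1^2 .
\]
For small $c'$ and large $S$ this gives $\int_{\{|s-S|\leq S/2\}}e^{2\varphi}u_1^2\leq\lambda_1$. Hence
\[
\delta:=\int_{\{|s-S|\leq1\}}u_1^2\leq\exp(-cS^{1+a}).
\]
Let $\chi=\max\{-1,\min\{1,s-S\}\}$. By the symmetry $s\mapsto2S-s$, the function $\chi u_1$ is orthogonal to $u_1$. Therefore
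\[
\Gamma\leq\frac{\int|\nabla\chi|^2u_1^2}{\int\chi^2u_1^2}\leq\frac\delta{1-\delta}.
\]
Since $1+a>\beta$, the theorem follows for large $S$.
\end{proof}

\begin{thebibliography}{RRWW}
\bibitem[AT]{AT} L. Ambrosio, D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014).
\bibitem[AC]{AC} B. Andrews, J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011).
\bibitem[BGL]{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem[BBG]{BBG} P. B\'erard, G. Besson, S. Gallot, \emph{Embedding Riemannian manifolds by their heat kernel}, Geom. Funct. Anal. 4 (1994).
\bibitem[BT]{BT} M. Bormann, D. Tewodrose, \emph{A Dynkin condition for manifolds with boundary}, arXiv:2605.31223.
\bibitem[BCN+]{BCN} T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei, V.-M. Wheeler, \emph{The vanishing of the fundamental gap of convex domains in $\mathbb H^n$}, Ann. Henri Poincar\'e 23 (2022).
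\bibitem[BNS]{BNS} E. Bru\`e, A. Naber, D. Semola, \emph{Boundary regularity and stability for spaces with Ricci bounded below}, Invent. Math. 228 (2022).
\bibitem[CMT]{CMT} G. Carron, I. Mondello, D. Tewodrose, \emph{Kato meets Bakry--\'Emery}, arXiv:2305.07428.
\bibitem[CO]{CO} S.-Y. Cheng, K. Oden, \emph{Isoperimetric inequalities and the gap between the first and second eigenvalues of an Euclidean domain}, J. Geom. Anal. 7 (1997).
\bibitem[CK]{CK} B. Chow, R. Koirala, \emph{The Fisher metric of the Ricci flow heat kernel}, arXiv:2608.14478.
\bibitem[CN]{CN} T. H. Colding, A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012).
\bibitem[CD]{CD} G. Crippa, C. De Lellis, \emph{Estimates and regularity results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616 (2008).
\bibitem[DENW]{DENW} X. Dai, J. Ennis, X. H. Nguyen, G. Wei, \emph{A large-diameter fundamental-gap lower bound for horoconvex domains}, arXiv:2606.12745.
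\bibitem[DSW]{DSW} X. Dai, S. Seto, G. Wei, \emph{Fundamental gap estimate for convex domains on sphere: the case $n=2$}, Comm. Anal. Geom. 29 (2021).
\bibitem[DWZ]{DWZ} X. Dai, G. Wei, Z. Zhang, \emph{Local Sobolev constant estimate for integral Ricci curvature bounds}, Adv. Math. 325 (2018).
\bibitem[HW]{HW} C. He, G. Wei, Q. S. Zhang, \emph{Fundamental gap of convex domains in the spheres}, Amer. J. Math. 142 (2020).
\bibitem[HY]{HY} Z. Huang, T. Yamaguchi, \emph{Inradius collapsed manifolds with a lower Ricci curvature bound}, arXiv:2511.22081.
\bibitem[JLZ]{JLZ} R. Jiang, H. Li, H. Zhang, \emph{Heat kernel bounds on metric measure spaces and some applications}, Potential Anal. 44 (2016).
\bibitem[KN]{KN} G. Khan, X. H. Nguyen, \emph{Negative curvature constricts the fundamental gap of convex domains}, Ann. Henri Poincar\'e 25 (2024).
\bibitem[KNTW]{KNTW} G. Khan, X. H. Nguyen, M. Tuerkoen, G. Wei, \emph{Log-concavity and fundamental gaps on surfaces of positive curvature}, Comm. Anal. Geom. 33 (2025).
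\bibitem[LY]{LY} P. Li, S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem[MN]{MN} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Ni]{Ni} L. Ni, \emph{The entropy formula for linear heat equation}, J. Geom. Anal. 14 (2004).
\bibitem[OSW]{OSW} K. Oden, C.-J. Sung, J. Wang, \emph{Spectral gap estimates on compact manifolds}, Trans. Amer. Math. Soc. 351 (1999).
\bibitem[PW]{PW} P. Petersen, G. Wei, \emph{Analysis and geometry on manifolds with integral Ricci curvature bounds.~II}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem[RRWW]{RRWW} X. Ramos Oliv\'e, C. Rose, L. Wang, G. Wei, \emph{Integral Ricci curvature and the mass gap of Dirichlet Laplacians on domains}, arXiv:2109.11181.
\bibitem[SC]{SC} L. Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge Univ. Press, 2002.
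\bibitem[SWW]{SWW} S. Seto, L. Wang, G. Wei, \emph{Sharp fundamental gap estimate on convex domains of sphere}, J. Differential Geom. 112 (2019).
\bibitem[SWYY]{SWYY} I. M. Singer, B. Wong, S.-T. Yau, S. S.-T. Yau, \emph{An estimate of the gap of the first two eigenvalues in the Schr\"odinger operator}, Ann. Scuola Norm. Sup. Pisa 12 (1985).
\bibitem[St]{St} K.-T. Sturm, \emph{Ricci tensor for diffusion operators and curvature-dimension inequalities under conformal transformations and time changes}, J. Funct. Anal. 275 (2018).
\bibitem[Wei]{Wei} G. Wei, \emph{Examples of complete manifolds of positive Ricci curvature with nilpotent isometry groups}, Bull. Amer. Math. Soc. 19 (1988).
\end{thebibliography}

\end{document}
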